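\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lft}{\mathsf{L}}
\newcommand{\Rgt}{\mathsf{R}}
\newcommand{\Select}{\mathtt{SELECT}}
\newcommand{\Solve}{\mathtt{SOLVE}}
\newcommand{\Route}{\mathtt{ROUTE}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\twr}{twr}

\begin{document}
\title{Reproducible Quantiles: nearly linear in $\log^* N$,\\ and why one cannot do better}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm is \emph{reproducible} (Impagliazzo, Lei, Pitassi, and Sorrell, 2022) if two runs which share a random seed, but receive independent samples, are likely to return the same output. Quantile estimation is a basic primitive of this theory, and it is the bottleneck in the Local Computation Algorithm for Knapsack of Canonne, Li, and Umboh (2025). On an ordered domain of size $N$, the original algorithm takes a number of samples exponential in $\log^* N$. The reduction from differential privacy lowers this to quadratic, and cannot go further.

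We determine the sample complexity in all parameters, up to factors polylogarithmic in the bound itself. With accuracy $\tau$, reproducibility $\rho$ and failure probability $\delta$, it is
\[
\tilde\Theta\left(\frac{\log^* N}{\tau\rho^2}+\frac{1}{\tau^2\rho^2}+\frac{\log(1/\delta)}{\tau^2}\right),
\]
and it is attained in polynomial time. Up to powers of $\log\log^* N$, this answers the question of Impagliazzo et al.\ whether a linear dependence on $\log^* N$ suffices. The same arguments settle the reproducible proper learning of thresholds.
\end{abstract}

\section{Introduction}
An algorithm which sees its input only through random samples will usually give a slightly different answer each time it is run. This becomes a problem when several runs have to agree without communicating. Local Computation Algorithms (LCAs)~\cite{RTVX11} are a good example: each query is answered from scratch, yet all the answers must describe a single solution.

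Canonne, Li, and Umboh~\cite{CLU25} observed that \emph{reproducibility}~\cite{ILPS22}, now also called replicability, provides this kind of agreement. Their LCA for Knapsack samples items by profit, and makes its runs agree on a greedy cut-off by computing reproducible quantiles of the item efficiencies. Its query complexity, $(1/\eps)^{O(\log^* n)}$ on $n$ items, is inherited from the reproducible median algorithm of~\cite{ILPS22}, and they ask whether this dependence on $n$ can be improved.

Behind that question lies an older one: \emph{how many samples does it take to agree on a median?} Impagliazzo et al.~\cite{ILPS22} asked whether the dependence on the domain size $N$ can be as small as $\log^* N$. The conversion of private algorithms into reproducible ones~\cite{BGH23}, applied to the private algorithm of~\cite{CLNSS23}, gives $\tilde O((\log^* N)^2)$. This route can give nothing better, since the conversion squares the sample complexity and privacy requires $\Omega(\log^* N)$ samples. For other tasks the squaring is known to be unavoidable~\cite{BGH23}. We show that for quantiles it can be avoided.

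\subsection{Our results and contributions}
Our first result shows that the cost of the domain size multiplies the cost of reproducibility.

\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]
Every $\rho$-reproducible algorithm for $\tau$-approximate medians on $N$ points takes $\Omega(\log^* N/(\tau\rho^2))$ samples. So does every $\rho$-reproducible proper learner of thresholds with error $\tau$.
\end{theorem}

Two further terms are already necessary for the median of a coin. Our main theorem says that these three terms account for the whole cost.

\begin{theorem}[Main theorem (Informal; see Theorem~\ref{thm:upper})]
There is a polynomial-time $\rho$-reproducible algorithm which finds a $\tau$-approximate quantile with probability $1-\delta$ from
\[
\tilde O\left(\frac{\log^* N}{\tau\rho^2}+\frac1{\tau^2\rho^2}\right)+O\left(\frac{\log(1/\delta)}{\tau^2}\right)
\]
samples. For the proper learning of thresholds, $\tilde O(\log^* N/(\tau\rho^2))+O(\log(1/\delta)/\tau)$ samples suffice.
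\end{theorem}

The LCA of~\cite{CLU25} calls its quantile subroutine with $\tau,\rho,\delta=\Theta(\eps^2)$ and $N=2^{\operatorname{poly}(n)}$, and draws $O(1/\eps)$ times as many samples as the subroutine needs. Substituting our algorithm therefore lowers its query complexity from $(1/\eps)^{O(\log^* n)}$ to $\tilde O(\eps^{-7}\log^* n+\eps^{-9})$. Our lower bound concerns the quantile primitive, and does not apply to Knapsack LCAs which avoid it.

\paragraph{Technical overview.}
For the lower bound, we place $k=\Theta(\log^* N)$ light points around the median and vary all their weights at once. We couple the samples so that each one is a valid sample for two consecutive weight vectors. A reproducible algorithm then keeps its output for about $1/\rho$ steps. If there are too few samples, this is long enough for the two points on either side of the output to disappear. The algorithm would thus land between two points it has never seen, which Ramsey's theorem rules out.

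The algorithm starts from the recursion used for private medians~\cite{BNSV15,KLMNS20}. The domain is the set of leaves of a binary tree, and each data point is replaced by a depth in that tree. After $k=O(\log^* N)$ rounds the domain has constant size. To go back, one turns a depth into a node on the heavy path, and then takes the left or the right endpoint of that node. With $\tilde O(k)$ samples there are only polylogarithmically many per round. Any of the $k$ left/right decisions can hinge on that few points, and protecting each decision separately costs about $k^2$ samples.

We instead treat the sequence of decisions as a \emph{route}, in which a step supported by $s$ sample points costs $1/s$. The proof then has three parts. First, we define the recursion so that every count $s$, at every level, fluctuates by only $\tilde O(\sqrt s)$ between runs. Second, a potential argument shows that every sample of size $n$ admits a route of cost $\tilde O(k/n)$, where the obvious bound is $O(k^2/n)$. Third, we choose a nearly cheapest route so that the squared Hellinger distance between two runs is comparable to its cost. There are exponentially many routes, so we cut the levels in half and recurse. This is possible because the two halves interact through only polynomially many prefixes.

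\subsection{Related Work}
\paragraph{Reproducibility.}
Bun et al.~\cite{BGH23} obtained the first bound polynomial in $\log^* N$, through a conversion which is not efficient in general. Banihashem et al.~\cite{BBEGH26a} achieve $\operatorname{poly}(\log^* N)$ samples in polynomial time; we could not consult that paper and describe it from memory. The earlier lower bounds we know of are $\Omega(1/(\tau\rho)^2)$~\cite{ILPS22}, and $\tilde\Omega(\log^* N)$, which follows from privacy lower bounds~\cite{BNSV15,ALMM19} through the reduction in~\cite{BGH23}. We use correlated sampling as in~\cite{BGH23}, and make the dependence on $\delta$ additive as in~\cite{BBEGH26b}. Selection with truncated-power weights appears in~\cite{Zha26}.

\paragraph{Private medians.}
The recursion on depths goes back to~\cite{BNS13,BNSV15}. The heavy path and the choice of an endpoint come from the \texttt{TreeLog} algorithm~\cite{KLMNS20}, which Cohen et al.~\cite{CLNSS23} brought to $\tilde O(\log^* N)$ samples. Our use of Ramsey's theorem follows~\cite{ALMM19}.

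\paragraph{Other techniques.}
Kumabe and Yoshida~\cite{KY23} compute stable shortest paths by recursively sampling a middle vertex. We adapt this idea to a setting with too many middle vertices to sample from. The ordering of left/right words that we exploit is familiar from kneading theory~\cite{MT88}. The walk in our lower bound is a non-reversible walk in the style of~\cite{DHN00}, and plays the role of the Gaussian rotation in~\cite{KO12}.

\section{Preliminaries}
Let $X=\{0,\dots,N-1\}$ with $N\ge2$. We write $z_+=\max(z,0)$, and $\tilde O(z)$ for $O(z\log^{O(1)}z)$. For a measure $D$ on $X$, the mass of the points below $y$ is $D(<y)$, and similarly for other inequalities.

\begin{definition}[Reproducibility, \cite{ILPS22}]
An algorithm $\mathcal A$ is \emph{$\rho$-reproducible} if, for every input distribution, $\Pr[\mathcal A(S;r)\ne\mathcal A(S';r)]\le\rho$. Here $S,S'$ are independent i.i.d.\ samples and $r$ is a common random seed.
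\end{definition}

\begin{definition}[Quantiles and thresholds]
A point $y$ is a \emph{$\tau$-approximate $p$-quantile} of $D$ if $D(<y)\le p+\tau$ and $D(>y)\le1-p+\tau$. A median is the case $p=1/2$. In \emph{proper threshold learning}, each $x\sim D$ comes with the label $\mathbf 1[x\le y^*]$ for an unknown $y^*\in X$. The goal is a point $y$ such that $\mathbf 1[x\le y]$ differs from the label with probability at most $\tau$.
\end{definition}

We use three standard results.
\begin{itemize}
\item \emph{Freedman's inequality}~\cite{Fre75}. Let $(Z_i)$ be a martingale with increments in $[-1,1]$. The probability that $|Z_i-Z_0|\ge s$ at some time when the conditional variances sum to at most $v$ is at most $2\exp(-s^2/(2v+s))$.
\item \emph{The Erd\H os--Rado bound}~\cite{ER52}. Let $\twr_1(z)=z$ and $\twr_{k+1}(z)=2^{\twr_k(z)}$. For $s>k\ge2$ and $q\ge2$, every $q$-coloring of the $k$-subsets of a set of size at least $\twr_k(3sq\log_2q)$ is constant on the $k$-subsets of some set of size $s$.
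\item \emph{Correlated sampling}~\cite{KT02,Hol07}. Let the seed list independent uniform pairs $(\omega,u)\in\Omega\times[0,1]$, with $\Omega$ finite. Given a distribution $P$ on $\Omega$, return the first $\omega$ with $u\le P(\omega)$. The outputs for $P$ and $Q$ differ with probability at most $2d_{\rm TV}(P,Q)$.
\end{itemize}

The squared Hellinger distance is $H^2(P,Q)=1-\sum_o\sqrt{P(o)Q(o)}=\frac12\|\sqrt P-\sqrt Q\|_2^2$. It satisfies $d_{\rm TV}\le\sqrt2H$.

\begin{lemma}\label{lem:chain}
Consider two processes, each making a bounded number of adaptive random choices. Suppose that along every transcript which the first can produce, the squared Hellinger distances between the two conditional laws of the next choice sum to at most $\eta$. Then the two laws of the transcript satisfy $H^2\le\eta$.
\end{lemma}
\begin{proof}
Let $P_1,Q_1$ be the laws of the first choice and $\eta_1=H^2(P_1,Q_1)$. By induction, the remainders after any common first choice have $1-H^2\ge1-(\eta-\eta_1)$. For the whole transcript, $1-H^2\ge(1-\eta_1)(1-\eta+\eta_1)\ge1-\eta$.
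\end{proof}

\section{Impossibility Results}
\begin{theorem}\label{thm:lower}
Let $\tau\le1/8$, $\rho\le10^{-4}$ and $\delta\le1/20$. Every $\rho$-reproducible algorithm which finds a $\tau$-approximate median with probability $1-\delta$ takes
\[
\Omega\left(\frac{\log^* N}{\tau\rho^2}+\frac1{\tau^2\rho^2}+\frac{\log(1/\delta)}{\tau^2}\right)
\]
samples. For $N$ above an absolute constant, proper threshold learning with the same parameters takes $\Omega(\log^* N/(\tau\rho^2)+\log(1/\delta)/\tau)$ samples.
\end{theorem}

We first build a walk on Poisson rates. Each step emits one count, which has exactly the right law for both ends of the step. For an integer $m\ge1$, give the site $z$ of the cycle $\mathbb Z_{96m}$ the rate $(m-\operatorname{dist}(z,0))_+^2$. Let $P_z$ be the Poisson law with this rate, and let $T=48m$.

\begin{lemma}\label{lem:walk}
There is a random sequence $z^0,c^0,z^1,c^1,\dots$ such that:
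\begin{enumerate}
\item each $z^u$ is uniform on the cycle;
\item the law of $c^u$ is $P_{z^u}$ conditionally on $z^u$, and $P_{z^{u+1}}$ conditionally on $z^{u+1}$;
\item conditionally on $z^0,c^0,z^1$, the site $z^U$ has positive rate with probability at most $1/4$, where $U$ is independent and uniform in $\{1,\dots,T\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Poisson laws $P,Q$ with rates $a,b$ satisfy $\sum\sqrt{PQ}=e^{-(\sqrt a-\sqrt b)^2/2}$. By Cauchy--Schwarz, $\min(P_z,P_{z+1})$ therefore has mass at least $1/(2e)>1/6$. Let $Q_z$ be its normalization. Then
\[
P_z=\tfrac1{12}Q_{z-1}+\tfrac1{12}Q_z+\tfrac56R_z
\]
for some probability distribution $R_z$.

Pick $z^0$ and a direction $\pm1$ uniformly and independently, and keep the direction forever. At each step, with probability $1/6$, move one site in that direction, emitting a sample of $Q_z$ if the edge crossed is $\{z,z+1\}$. Otherwise stay at the current site $z$ and emit a sample of $R_z$. The pair (site, direction) remains uniform, so the displayed identity gives both parts of the second property.

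In $T$ steps the walk cannot return to a site it has left, and it stays at a site for $6$ steps in expectation. Fewer than $2m$ sites have positive rate, so the expected time spent on them is at most $12m=T/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The terms in $\delta$ are the classical bounds, which hold without reproducibility. An approximate median distinguishes coins of bias $1/2\pm2\tau$, and doing so $\rho$-reproducibly with failure probability below $1/16$ takes $\Omega(1/(\tau\rho)^2)$ samples~\cite[Theorem~7.1]{ILPS22}. It remains to prove the term in $\log^* N$, for large $N$.

Let $k=2\lfloor(\log^* N)/4\rfloor$, and let $\mathcal A$ solve either problem with $n$ samples. We may assume $n\ge1/\rho$ by padding, since the bound we prove is larger than this. Put $m=\lceil60\sqrt{\tau n/k}\rceil$ and $T=48m$. We will show that
\begin{equation}\label{eq:T}
4T\rho>1/5.
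\end{equation}
This gives $m>1/(960\rho)>2$, and hence $n=\Omega(k/(\tau\rho^2))$. Suppose that \eqref{eq:T} fails.

\emph{The experiment.} Fix points $0<x_1<\dots<x_k<N-1$, and run an independent copy of the walk for each. At time $u$, form a multiset with $c_i^u$ copies of $x_i$, and with independent $\operatorname{Poisson}(2n)$ numbers of copies of $0$ and of $N-1$. For threshold learning, label $0,x_1,\dots,x_{k/2}$ by $1$ and the other points by $0$. Run $\mathcal A$ on a random ordered selection of $n$ of the elements, using the same seed at all times, and call the output $y^u$. If there are fewer than $n$ elements, which has probability at most $e^{-n}\le\rho$, set $y^u=0$.

A vector $z$ of sites defines a distribution $D_z$, proportional to the $k+2$ rates. Conditionally on $z^{u+1}$, the inputs at times $u$ and $u+1$ are each an i.i.d.\ sample of $D_{z^{u+1}}$, unless there are too few elements. Given the seed, the probability of the most likely output on $D_{z^{u+1}}$ is at least the collision probability. So each of $y^u$ and $y^{u+1}$ equals that output except with probability $2\rho$. It follows that $y^0=\dots=y^T$ except with probability $4T\rho\le1/5$.

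\emph{The output lands between two absent points.} A uniform site has mean rate $\mu=(2m^2+1)/288$, and every rate is at most $144\mu$. As $k$ is large, with probability $0.99$ each half of the $x_i$ has total rate in $[k\mu/3,2k\mu/3]$ at time $0$. Since $k\mu/3>8\tau n$ and $\tau\le1/8$, each half then has mass above $\tau$ under $D_{z^0}$. In both problems this forces a correct output to lie in $[x_1,x_k]$.

Thus, with probability at least $0.9$, there is an $i$ with $y^0\in[x_i,x_{i+1}]$; take the least one. Given this, Lemma~\ref{lem:walk} shows that with probability at least $1/2$ both $x_i$ and $x_{i+1}$ have rate zero at time $U$. Now $0.9/2-1/5=1/4$, and $(c^U,y^U)$ has the same law as $(c^0,y^0)$. So for some $i<k$,
\begin{equation}\label{eq:blind}
\Pr\left[c_i^0=c_{i+1}^0=0\text{ and }y^0\in[x_i,x_{i+1}]\right]>\frac1{4k}.
\end{equation}

\emph{The contradiction.} Color each set $\{x_1,\dots,x_k\}$ by such an $i$. By the Erd\H os--Rado bound there is a homogeneous set of size $9k$, of color $i$ say. Within it, fix $x_1,\dots,x_{i-1}$ at the bottom and $x_{i+2},\dots,x_k$ at the top. This leaves $4k$ choices of $(x_i,x_{i+1})$ spanning disjoint intervals. Run these $4k$ experiments with the same randomness. When $c_i^0=c_{i+1}^0=0$ they all have the same input, and hence the same output. The $4k$ events in \eqref{eq:blind} are therefore disjoint, which is impossible.
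\end{proof}

\section{Algorithmic Result: Quantiles from $\tilde O(\log^* N)$ Samples}
\begin{theorem}\label{thm:upper}
Let $\tau,\rho,\delta\in(0,1/2)$ and $p\in[0,1]$. There are $\rho$-reproducible algorithms which, with probability $1-\delta$,
\begin{enumerate}
\item find a $\tau$-approximate $p$-quantile from $\tilde O\big(\frac{\log^* N}{\tau\rho^2}+\frac1{\tau^2\rho^2}\big)+O\big(\frac{\log(1/\delta)}{\tau^2}\big)$ samples;
\item properly learn a threshold with error $\tau$ from $\tilde O\big(\frac{\log^* N}{\tau\rho^2}\big)+O\big(\frac{\log(1/\delta)}{\tau}\big)$ samples.
\end{enumerate}
Both run in time polynomial in $\log N$ and the number of samples.
\end{theorem}

\subsection{General Idea of the Algorithm}
Call $y$ a \emph{pivot} of $D$ if $D(\le y)$ and $D(\ge y)$ are both at least $1/200$. Pivots allow a binary search, so nearly all of the work goes into the following statement.

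\begin{theorem}\label{thm:pivot}
For $\rho\in(0,1/2)$, there is a polynomial-time $\rho$-reproducible algorithm which finds a pivot with probability $1-\rho$ from $O\big(\frac{\log^* N}{\rho^2}\log^8\frac{\log^* N}{\rho}\big)$ samples.
\end{theorem}

We will map the sample to a distribution over pivots, in such a way that two independent samples give close distributions. Correlated sampling then makes the two runs agree.

Let $d_0=\lceil\log_2N\rceil$ and $d_{j+1}=\lceil\log_2(d_j+1)\rceil$. The domain at \emph{level} $j$ is $X_j=\{0,\dots,2^{d_j}-1\}$. We view it as the leaves of a complete binary tree, and identify each node with its interval of leaves. The depths in this tree are elements of $X_{j+1}$. Let $k\ge1$ be the first index with $d_k\le2$, so that $k=O(\log^* N)$. Choose integers $t,n,\Lambda$ with
\begin{equation}\label{eq:params}
n=100kt,\qquad\Lambda=\lceil\ln n\rceil,\qquad t\ge C\Lambda^8/\rho^2,
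\end{equation}
where $C$ is a large absolute constant. This is possible with $n=O(k\rho^{-2}\log^8(k/\rho))$. The algorithm takes $2n$ samples.

\subsection{Shrinking the Domain}
Let $w$ be a multiset on $X_j$, listed in sorted order. A \emph{window} is a run of $t+1$ consecutive entries, and its \emph{apex} is the smallest node containing it. Let $\Psi(w)$ be the multiset of the depths of the apexes of all windows. It is a multiset on $X_{j+1}$ of size $(|w|-t)_+$.

\begin{lemma}\label{lem:monotone}
Adding an element to $w$ adds at most one element to $\Psi(w)$, and removes none.
\end{lemma}
\begin{proof}
The number of apexes in the subtree of a node $v$ is $(w(v)-t)_+$, and these numbers determine the multiset of apexes. Adding $x$ raises this number by one exactly when $x\in v$ and $w(v)\ge t$. Such nodes form an initial segment of the path from the root to $x$. So the only change is one new apex, at the last such node if there is one.
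\end{proof}

Let $w_j^m$ be the result of applying $\Psi$ a total of $j$ times to the first $m$ samples. A small count in $w_j^m$ can depend on many samples, and need not be well concentrated. We repair this by averaging over $m$. Put $\kappa=100\Lambda/n$ and
\[
W_j=\sum_{m=n}^{2n}\omega_mw_j^m,\qquad\omega_m=\kappa(1-\kappa)^{m-n}\quad(m<2n),\qquad\omega_{2n}=(1-\kappa)^n.
\]
We call $W_j(I)$ the \emph{weight} of $I$. The $\omega_m$ sum to one, so
\begin{equation}\label{eq:sandwich}
W_j\ge w_j^n\qquad\text{and}\qquad W_j(X_j)\le n+1/\kappa\le1.01n.
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
There is $\gamma=O(\Lambda)$ such that, with probability at least $1-1/n$,
\[
\Big|\sqrt{W_j(I)}-\sqrt{\E W_j(I)}\Big|\le\gamma/2\qquad\text{for all }j\le k\text{ and all intervals }I\subseteq X_j.
\]
We call such a sample \emph{typical}.
\end{lemma}
\begin{proof}
Fix $j$ and $I$, and let $Z=W_j(I)$. Let $\E_i$ denote expectation given the first $i$ samples, and put $Z_i=\E_iZ$. Let $\Delta_i$ be the decrease in $Z$ when the $i$th sample is deleted from every prefix containing it. By Lemma~\ref{lem:monotone}, $\Delta_i\in[0,1]$. Since $Z-\Delta_i$ does not depend on the $i$th sample, $Z_i-Z_{i-1}=\E_i\Delta_i-\E_{i-1}\Delta_i$. This increment lies in $[-1,1]$ and has conditional variance at most $\E_{i-1}\Delta_i$.

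Let $a_m=\E_{i-1}w_j^m(I)$, which is nondecreasing in $m$. For $m\ge i$, the first $m$ samples with the $i$th deleted have the same conditional law as the first $m-1$ samples. Summing by parts and using $\omega_m-\omega_{m+1}\le\kappa\omega_m$,
\[
\E_{i-1}\Delta_i\le\sum_{m=n}^{2n}\omega_m(a_m-a_{m-1})\le\kappa Z_{i-1}+2n\,\omega_{2n}\le\kappa(Z_{i-1}+1).
\]
Up to the first time that $|Z_i-Z_0|\ge s$, the conditional variances thus sum to at most $200\Lambda(Z_0+s+1)$. Take $s=c\Lambda\sqrt{Z_0}+c^2\Lambda^2$ for a large constant $c$. By Freedman's inequality, except with probability $n^{-5}$ we have $|Z-Z_0|<s$, and hence $|\sqrt Z-\sqrt{Z_0}|\le2c\Lambda$.

To handle all intervals, cut $X_j$ greedily into $O(n)$ blocks, each a single point or of expected weight at most $1$. Take a union bound over the $O(kn^2)$ unions of consecutive blocks. Every interval lies between two such unions (possibly empty) whose expected weights differ by at most $2$.
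\end{proof}

\subsection{Routes and Their Cost}
The \emph{heavy path} $\pi_j(0),\dots,\pi_j(d_j)$ starts at the root of level $j$ and always moves to the child of larger weight, breaking ties to the left. Let $\bar\pi_j(r)$ be the sibling of $\pi_j(r)$. We give each point a \emph{margin}:
\begin{align*}
g_0(y)&=\left(\sqrt{\min\{W_0(\le y),W_0(\ge y)\}}-\sqrt n/10\right)_+,\\
g_{j+1}(y)&=\min\left\{\sqrt n,\ \min_{1\le r\le y}\left(\sqrt{W_j(\pi_j(r))}-\sqrt{W_j(\bar\pi_j(r))}\right)\right\}\qquad(y\le d_j),
\end{align*}
and $g_{j+1}(y)=0$ for $y>d_j$. The difference of square roots is called the \emph{gap} at depth $r$. Put $h_j=g_j^{-2}\in(0,\infty]$. Then $h_j$ is nondecreasing for $j\ge1$, while $h_0$ is first nonincreasing and then nondecreasing.

The \emph{strength} $\beta_j(y)$ of $y\in X_j$ is the largest $\beta$ such that either $y$ has weight at least $\beta^2$, or $y$ is an endpoint of one of two sibling nodes which both have weight at least $\beta^2$.

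The \emph{moves} $\Lft$ and $\Rgt$ send $y\in X_{j+1}$ to the left and to the right endpoint of $\pi_j(\min\{y,d_j\})$. Given $y_b\in X_b$, a word $\sigma=\sigma_a\cdots\sigma_{b-1}$ over $\{\Lft,\Rgt\}$ visits the points $y_j=\sigma_j(y_{j+1})$. Note that the first letter is applied last. The \emph{cost of the word} is $\sum_{j=a}^{b-1}h_j(y_j)$.

\begin{definition}[Route]
A \emph{route} consists of a \emph{start} $(J,y_J)$, with $0\le J\le k$ and $y_J\in X_J$, and a word $\sigma_0\cdots\sigma_{J-1}$. It \emph{ends} at $y_0$, and its cost is $\beta_J(y_J)^{-2}+\sum_{j=0}^Jh_j(y_j)$.
\end{definition}

\begin{lemma}[Stability of costs]\label{lem:costs}
Consider two runs on typical samples. Let $c,c'$ be their costs for the same route, or for the same word started at a point whose margin exceeds $2\gamma$ in both runs. Then $|c^{-1/2}-c'^{-1/2}|\le2\gamma$. If $c<1/(16\gamma^2)$, then the runs visit the same points, and these have margin above $2\gamma$ in both.
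\end{lemma}
\begin{proof}
Square roots of weights of intervals differ by at most $\gamma$ between the runs. If $g_{j+1}(y)>2\gamma$, the heavy paths of level $j$ therefore agree down to depth $y$, and so do the two moves from $y$. It follows that every margin and every strength differs by at most $2\gamma$ between the runs.

Suppose that $z=c^{-1/2}>2\gamma$. Every margin or strength appearing in $c$ is at least $z$, so the visited points agree by downward induction. In the second run, each of these quantities keeps at least a $1-2\gamma/z$ fraction of its value. Hence $c'^{-1/2}\ge z-2\gamma$. This inequality is trivial when $z\le2\gamma$, and the reverse one is symmetric. The last claim is the case $z>4\gamma$.
\end{proof}

The next lemma is the source of the saving over $k^2$. It holds for every sample.

\begin{lemma}[A cheap route exists]\label{lem:exists}
Some route has cost at most $11\Lambda/t$.
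\end{lemma}
\begin{proof}
Let $V_0=h_0$ and $V_{j+1}(y)=h_{j+1}(y)+\min\{V_j(\Lft(y)),V_j(\Rgt(y))\}$. The cheapest route from $(j,y)$ costs $\beta_j(y)^{-2}+V_j(y)$. Put $K=10\Lambda/t$, and suppose for contradiction that
\begin{equation}\label{eq:weak}
V_j(y)\le K\quad\Longrightarrow\quad\beta_j(y)^2<t\qquad\text{for all }j\le k,\ y\in X_j.
\end{equation}
Write $w_j=w_j^n$, and define
\begin{align*}
\mu_j(v)&=n-\max\{w_j(I):I\text{ is an interval on which }V_j\le v\},\\
\Phi_j&=\int_0^K\min\{\mu_j(v),n/4\}\,dv,
\end{align*}
where the empty interval is allowed. We claim that for $j<k$,
\begin{equation}\label{eq:potential}
\Phi_j<nK/4\quad\Longrightarrow\quad\Phi_{j+1}\le\Phi_j+3tK+36\Lambda.
\end{equation}

Assume this for now. A point with at least $n/25$ elements of $w_0$ weakly on each side has $V_0\le100/n$, so $\Phi_0\le25+0.08nK$. As $nK=1000k\Lambda$, induction gives $\Phi_j\le0.11nK+61k\Lambda<nK/4$ for all $j\le k$. Hence more than $3n/4$ elements of $w_k$ have $V_k\le K$. Since $|X_k|\le4$, some point with $V_k\le K$ has weight at least $t$, contradicting \eqref{eq:weak}.

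We turn to \eqref{eq:potential}, and write $\pi=\pi_j$. Let $v_0<K$ be the least value with $\mu_j(v_0)<n/4$. For $v\in[v_0,K]$, there is a unique maximal interval $I(v)$ on which $V_j\le v$ and which holds more than $3n/4$ elements of $w_j$. These intervals grow with $v$, and $w_j(I(v))=n-\mu_j(v)$. Let $A(v)$ be the set of depths $\ell$ such that $\pi(\ell)$ has an endpoint in $I(v)$. Then
\begin{equation}\label{eq:step}
V_{j+1}(\ell)\le v+h_{j+1}(\ell)\qquad\text{for }\ell\in A(v).
\end{equation}

\emph{Step 1: the heavy path follows $I=I(v)$.} Say that a node \emph{surrounds} $I$ if it extends strictly beyond $I$ on both sides. Let $\ell^*$ be the first depth at which $\pi$ does not surround $I$. For $1\le r\le\ell^*$, there are two cases.
\begin{itemize}
\item The interval $I$ lies in one child of $\pi(r-1)$. That child has weight above $0.75n$, and the other has weight below $0.26n$, by \eqref{eq:sandwich}.
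\item The interval $I$ meets both children. Then it contains an endpoint of each, and the lighter child has weight below $t$, by \eqref{eq:weak}.
\end{itemize}
In both cases $\pi(r)$ contains all but at most $t$ of the elements of $w_j$ in $I$, and the gap at depth $r$ is at least $\sqrt{0.74n}-\sqrt{0.26n}\ge\sqrt n/3$.

A node has an endpoint in $I$ exactly when it meets $I$ without surrounding it. So $A(v)$ is the interval from $\ell^*$ to the last depth at which $\pi$ meets $I$. For $\ell\in A(v)$ with $\ell<d_j$, some child of $\pi(\ell)$ has an endpoint in $I$, so by \eqref{eq:weak} the child off the heavy path has weight below $t$.

\emph{Step 2: most windows have their apex on this part of the path.} Call a window of $w_j$ \emph{$v$-good} if its apex is $\pi(\ell)$ for some $\ell\in A(v)$. Consider a window inside $I\cap\pi(\ell^*)$. Its apex lies in the subtree of $\pi(\ell^*)$, meets $I$, and has weight above $t$. By Step~1 it cannot lie off the heavy path, so the window is $v$-good. There are therefore at least $n-\mu_j(v)-2t>n/2$ windows which are $v$-good.

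\emph{Step 3: few of them are expensive.} Number the $K$-good windows $s=1,2,\dots$ so that the depths $\ell_s$ of their apexes are nonincreasing. The node $\pi(\ell_s)$ contains $s$ windows, so it has weight at least $s+t$. By Step~1 with $v=K$, every gap down to depth $\ell_s$ is at least $\min\{\sqrt n/3,\sqrt{s+t}-\sqrt t\}$. For $s\ge t$ this is at least $\sqrt s/3$, so $h_{j+1}(\ell_s)\le9/s$.

For each $v\in[v_0,K]$, the $v$-good windows occupy more than $n/2$ consecutive numbers in $\{1,\dots,n\}$. Hence $\ell_{n/2}\in A(v)$. Let $v_s$ be the least $v\in[v_0,K]$ for which window $s$ is $v$-good. For $s\ge t$, inequality \eqref{eq:step} and the monotonicity of $h_{j+1}$ give $V_{j+1}\le v_s+18/s$ at all depths between $\ell_s$ and $\ell_{n/2}$. These ranges of depths share a point, so any union of them is an interval. Since each window contributes its depth to $w_{j+1}$, for $v\in[v_0,K]$ we get
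\begin{align*}
\mu_{j+1}(v)&\le n-\#\{s\ge t:v_s+18/s\le v\}\\
&\le\mu_j(v)+3t+\#\{s:v_s\le v<v_s+18/s\}.
\end{align*}
Integrate over $[v_0,K]$, using $\sum_{s\le n}18/s\le36\Lambda$. On $[0,v_0)$ the integrand of $\Phi_j$ already has its largest possible value $n/4$. This proves \eqref{eq:potential}.
\end{proof}

\subsection{Choosing a Route Stably}
A \emph{score} is a nonnegative function $s$ on a finite set, with $\max s\ge1$ and at most $n^3$ positive entries. The procedure $\Select(s)$ returns $o$ with probability proportional to $s(o)^{2q}$, where $q=3\Lambda$.

\begin{lemma}\label{lem:select}
If two scores satisfy $\|s-s'\|_\infty\le\eta$, then $H^2(\Select(s),\Select(s'))=O(\Lambda^2\eta^2)$.
\end{lemma}
\begin{proof}
Entries with $s\ge1/e$ satisfy $s^{q-1}\le es^q$. The others contribute at most $n^3e^{-2(q-1)}\le1$ to $\|s^{q-1}\|_2^2$. As $\|s^q\|_2\ge1$, we get $\|s^{q-1}\|_2\le4\|s^q\|_2$, and likewise for $s'$. Entrywise, $|s^q-s'^q|\le q\eta(s^{q-1}+s'^{q-1})$. Thus $\|s^q-s'^q\|_2\le8q\eta\max\{\|s^q\|_2,\|s'^q\|_2\}$, and the corresponding unit vectors are at distance at most $16q\eta$.
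\end{proof}

Let $\eps=1/(20\Lambda)$. The procedure $\Solve(a,b,y,\alpha)$ receives levels $a<b$, a point $y\in X_b$, and a word $\alpha$ of length at most $b-a$. It looks for a cheap word $\sigma_a\cdots\sigma_{b-1}$, started at $y$, which has $\alpha$ as a prefix. Let $B$ be the least cost of such a word, which we call the \emph{optimum} of the call.

If $b-a\ge2$, put $m=\lfloor(a+b)/2\rfloor$. Write $\alpha=\alpha'\alpha''$, where $\alpha'$ consists of the first $\min\{|\alpha|,m-a\}$ letters. For each word $\lambda=\sigma_m\cdots\sigma_{b-1}$ with prefix $\alpha''$, define:
\begin{itemize}
\item $f(\lambda)$, the cost of $\lambda$, and $y_m(\lambda)$, the point which it reaches;
\item $u(\lambda)$, the least cost of a word $\sigma_a\cdots\sigma_{m-1}$ with prefix $\alpha'$, started at $y_m(\lambda)$.
\end{itemize}
Thus $B=\min(f+u)$. Put $\bar f=\min\{f/B,3\}$ and $\bar u=\min\{u/B,3\}$.

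We want to fix a prefix $\varphi$ of $\lambda$ which is just long enough to determine $u(\lambda)$ approximately. For $\varphi$ extending $\alpha''$, of length at most $b-m$, let
\begin{align*}
\val(\varphi)&=\min_\lambda\min\{(f(\lambda)+u(\lambda))/B,\ 3\},\\
\osc(\varphi)&=\max_{\lambda,\lambda'}\min\{\bar u(\lambda)-\bar u(\lambda'),\ 3-\bar f(\lambda),\ 3-\bar f(\lambda')\}\ \ge0,
\end{align*}
where $\lambda,\lambda'$ range over the words with prefix $\varphi$. Let $\varphi^-$ be $\varphi$ without its last letter, and set
\begin{equation}\label{eq:score}
s(\varphi)=\frac1\eps\Big(\min\{1+\eps-\val(\varphi),\ 3\eps-\osc(\varphi),\ \osc(\varphi^-)-\eps\}\Big)_+.
\end{equation}
The third term is omitted when $\varphi=\alpha''$.

\begin{algorithm}[htbp]
\caption{$\Solve(a,b,y,\alpha)$}
\begin{algorithmic}[1]
\If{$b-a=1$}
\State \Return $\Select\big(\sigma\mapsto(1+\eps-\operatorname{cost}(\sigma)/B)_+/\eps\big)$, over the letters $\sigma$ with prefix $\alpha$
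\EndIf
\State $\varphi\gets\Select(s)$, with $s$ as in \eqref{eq:score}
\State $\lambda\gets\Solve(m,b,y,\varphi)$
\State $\nu\gets\Solve(a,m,y_m(\lambda),\alpha')$
\State \Return $\nu\lambda$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Few prefixes matter]\label{lem:few}
If $B$ is finite, then \eqref{eq:score} is a score.
\end{lemma}
\begin{proof}
Let $\lambda$ minimize $f+u$. Since $\osc(\lambda)=0$, it has a shortest prefix $\varphi$ extending $\alpha''$ with $\osc(\varphi)\le2\eps$. This prefix has $s(\varphi)\ge1$.

We now count the positive entries. For a level $j$ and a word $\chi$, let $Y_j(\chi)\subseteq X_j$ be the set of points reached from $y$ by the words $\sigma_j\cdots\sigma_{b-1}$ with prefix $\chi$. If $\chi\ne\chi'$ have equal length, then one of $Y_j(\chi),Y_j(\chi')$ lies weakly to the left of the other. Indeed, at the first letter where they differ, every value of $\Lft$ is at most every value of $\Rgt$, because the nodes of a heavy path are nested. The common earlier letters then apply the same monotone map to both sets.

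The function $\bar h_j=\min\{h_j/B,3\}$ has total variation at most $6$. Let $O_j(\chi)$ be the difference between its maximum and its minimum on $Y_j(\chi)$. By the previous paragraph, $\sum_{|\chi|=r}O_j(\chi)\le6$ for every $r$.

Suppose that $\osc(\varphi)>\eps$, as witnessed by $\lambda,\lambda'$. Then $\bar u(\lambda')<3$. Let $\nu=\nu_a\cdots\nu_{m-1}$ attain $u(\lambda')$. Using the same $\nu$ for $\lambda$ gives
\[
\eps<\bar u(\lambda)-\bar u(\lambda')\le\sum_{j=a}^{m-1}O_j(\nu_j\cdots\nu_{m-1}\varphi).
\]
Distinct $\varphi$ of the same length give distinct words on the right. So there are at most $6k/\eps$ such $\varphi$ of each length. Every positive entry other than $\alpha''$ is a one-letter extension of one of them. The number of positive entries is thus at most $1+12k^2/\eps\le n^3$.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
If $B$ is finite, then so are the optima of all recursive calls, and $\Solve$ always returns a word with prefix $\alpha$ and cost at most $3B/2$.
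\end{lemma}
\begin{proof}
We show that a call with at most $r$ layers of recursion, counting itself, has approximation factor $(1+4\eps)^r$. This suffices, since $r\le2\Lambda$ and $(1+4\eps)^{2\Lambda}\le3/2$. The case $b-a=1$ is clear.

Let $F\le3/2$ be the factor for the two subcalls. The selected $\varphi$ has positive score. So $\osc(\varphi)<3\eps$, and some $\lambda^\circ$ with prefix $\varphi$ has $f(\lambda^\circ)+u(\lambda^\circ)<(1+\eps)B$. The first subcall returns $\lambda$ with prefix $\varphi$ and $f(\lambda)\le Ff(\lambda^\circ)\le2B$.

For the pair $\lambda,\lambda^\circ$, the last two terms in the definition of $\osc$ are at least $1$. Hence $\bar u(\lambda)<\bar u(\lambda^\circ)+3\eps<3$, that is, $u(\lambda)<u(\lambda^\circ)+3\eps B$. The second subcall has optimum $u(\lambda)$, so the total cost is at most $F(f(\lambda^\circ)+u(\lambda^\circ)+3\eps B)\le F(1+4\eps)B$.
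\end{proof}

\begin{algorithm}[htbp]
\caption{$\Route$}
\begin{algorithmic}[1]
\Require a sample of size $2n$
\State Let $c(J,y)$ be the least cost of a route with start $(J,y)$, and let $B^*=\min c$
\State $(J,y)\gets\Select\big((2-c/B^*)_+\big)$
\State $\sigma\gets\Solve(0,J,y,\text{empty word})$, or the empty word if $J=0$
\State \Return the end $y_0$ of this route
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:exists}, a start with $c<2B^*$ has strength at least $1$. At each level, at most $1.01n$ points have weight at least $1$, and at most $1.01n$ sibling pairs have both weights at least $1$. So there are $O(kn)$ such starts, and the first selection of $\Route$ does use a score. By Lemma~\ref{lem:approx}, the route produced always costs at most $3B^*\le33\Lambda/t$.

\begin{lemma}[Consistency]\label{lem:consistent}
The output laws of $\Route$ on two typical samples satisfy $H^2=O(\Lambda^8/t)$.
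\end{lemma}
\begin{proof}
The transcript of a run is its list of selections. Fix a transcript which the first run can produce. Its route costs at most $33\Lambda/t$, which by \eqref{eq:params} is smaller than $1/\gamma^2$ by a large constant factor. By Lemma~\ref{lem:costs}, if the second run makes the same selections, then it makes the same calls and returns the same output. Moreover, each call starts from a point whose margin exceeds $2\gamma$ in both runs.

Consider one call, with optima $B$ and $B'$ in the two runs. The bound of Lemma~\ref{lem:costs} is preserved by taking minima, so it applies to $B,B'$. Any pair $c,c'$ satisfying that bound then has
\begin{equation}\label{eq:capped}
|\min\{c/B,3\}-\min\{c'/B',3\}|=O(\gamma\sqrt B).
\end{equation}
Indeed, unless both minima equal $3$, the ratios $c'/c$ and $B'/B$ are both $1\pm O(\gamma\sqrt B)$.

This controls the base case, as well as $\bar f$ and $\val$. It also controls $\bar u(\lambda)$ whenever $\bar f(\lambda)<3$ in either run, because then $y_m(\lambda)$ is the same in both runs and has margin above $2\gamma$. A positive value of $\osc$ is witnessed by two such words, so $\osc$ also changes by $O(\gamma\sqrt B)$.

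The two scores therefore differ by $O(\gamma\sqrt B/\eps)=O(\Lambda^2\sqrt B)$. By Lemma~\ref{lem:select}, this selection has $H^2=O(\Lambda^6B)$. In the same way, the selection of the start has $H^2=O(\Lambda^4B^*)$.

The optimum of a call is at most the cost of the final route on the levels of that call. Calls in the same layer of the recursion have disjoint sets of levels, and there are at most $2\Lambda$ layers. So the optima sum to $O(\Lambda^2/t)$, and Lemma~\ref{lem:chain} completes the proof.
\end{proof}

\subsection{From Stable Routes to Reproducible Quantiles}
\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Compute the output law $P$ of $\Route$ on the sample, and draw from it by correlated sampling.

Every $y$ in the support of $P$ has $g_0(y)>0$, so both $W_0(\le y)$ and $W_0(\ge y)$ exceed $n/100$. Since $\E W_0\le1.01nD$, on a typical sample every such $y$ is a pivot. Two independent samples are both typical except with probability $2/n$. In that case their laws are at total variation distance $O(\Lambda^4/\sqrt t)\le\rho/10$, by Lemma~\ref{lem:consistent} and \eqref{eq:params}.

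It remains to check the running time. The weights, the heavy paths and the $O(kn)$ relevant starts can be found in time $\operatorname{poly}(n,\log N)$. A call on $r$ levels has at most $2^{r+1}$ options, so each start leads to $2^{O(k\log(2k))}$ transcripts. As $k=O(\log^* N)$, this number is $O(\log N)$. We can therefore enumerate all words and transcripts, and compute $P$ to any inverse-polynomial precision in polynomial time.

For correlated sampling, first apply a shared pairwise independent hash function with a range $\Omega$ of polynomial size. It can be made injective on the union of the two supports except with probability $\rho/10$. Sample a hash value, using at most $O(|\Omega|\log(1/\rho))$ trials, and return a preimage in the support of $P$. If all trials fail, return any point of the support. The total probability of disagreement is below $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
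We treat both problems together, by defining events $E_y^\pm$ and offsets $c^\pm$:
\[
\begin{array}{llll}
\text{quantiles:}&E_y^+=\{x<y\},&E_y^-=\{x>y\},&(c^+,c^-)=(p,1-p);\\
\text{thresholds:}&E_y^+=\{x\le y,\text{ label }0\},&E_y^-=\{x>y,\text{ label }1\},&(c^+,c^-)=(0,0).
\end{array}
\]
The goal is a point with $\operatorname{err}(y):=\max_\pm(\Pr[E_y^\pm]-c^\pm)\le\tau$. Fix $y^*$ with $\operatorname{err}(y^*)\le0$. If $\Pr[E_y^+]>c^+$ then $y^*<y$, and if $\Pr[E_y^-]>c^-$ then $y^*>y$. If an interval $I$ contains both $y$ and $y^*$, then $\operatorname{err}(y)\le D(I)$.

Let $R=\lceil200\ln(8/\tau)\rceil+1$, and let $\rho'$ be a small constant multiple of $\rho/R$. To \emph{test} an event $E$ against an offset $c$, draw $\theta\in[\tau/4,\tau/2]$ uniformly from the seed. Answer ``large'' if the frequency of $E$ among $\tilde O((c+\tau)/(\tau\rho')^2)$ samples exceeds $c+\theta$, and ``small'' otherwise. By Bernstein's inequality, except with probability $\rho'$, the frequency is within $\rho'\tau$ of $\Pr[E]$ when $\Pr[E]\le c+\tau$, and exceeds $c+\tau/2$ otherwise. So the test is $O(\rho')$-reproducible. Except with probability $\rho'$, ``large'' implies $\Pr[E]>c+\tau/8$, and ``small'' implies $\Pr[E]\le c+5\tau/8$.

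Start with $I=X$, and repeat the following at most $R$ times, using fresh samples and a fresh part of the seed for each operation.
\begin{enumerate}
\item Test $\{x\in I\}$ against $0$. If it is small, stop with $y=\min I$.
\item Find a pivot $y$ of $D$ conditioned on $I$, by Theorem~\ref{thm:pivot} with parameter $\rho'$. As $D(I)>\tau/8$, a batch of $\tilde O(\log^* N/(\tau\rho'^2))$ samples contains enough points of $I$ except with probability $\rho'$.
\item Test $E_y^+$ against $c^+$. If it is large, keep the part of $I$ below $y$. Otherwise test $E_y^-$ against $c^-$, and if it is large, keep the part of $I$ above $y$. If both are small, stop with $y$.
\end{enumerate}
If an operation cannot be carried out, or the rounds run out, take $y=0$.

As long as no operation fails, $y^*$ stays in $I$, and each completed round multiplies $D(I)$ by at most $199/200$. The search then stops within $R$ rounds, with $\operatorname{err}(y)\le5\tau/8$. By a union bound over the operations, two runs reach the same such $y$ except with probability $O(R\rho')\le\rho/2$.

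Finally, take $O((\max_\pm c^\pm+\tau)\tau^{-2}\log(1/(\delta\rho)))$ fresh samples. Return $y$ if its empirical value of $\operatorname{err}$ is at most $3\tau/4$. Otherwise return an empirical $p$-quantile, or a consistent threshold. By Bernstein's inequality, a point with error at most $5\tau/8$ is rejected with probability at most $\rho/4$, and a point with error above $\tau$ is accepted with probability at most $\delta/2$. The fallback is incorrect with probability at most $\delta/2$. So the algorithm is $\rho$-reproducible and fails with probability at most $\delta$. Adding up the samples gives the stated bounds.
\end{proof}

\section{Discussion and Future Work}
For fixed $\tau,\rho,\delta$, our bounds place the sample complexity between $\Omega(\log^* N)$ and $O(\log^* N\cdot(\log\log^* N)^8)$. We have not tried to optimize the exponent, and we do not know whether the extra factor can be removed. Lemma~\ref{lem:exists} already loses one logarithm, to a harmonic sum.

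Our results on thresholds concern proper learning in the realizable case. The joint dependence on $N$, $\tau$ and $\rho$ is not determined here for improper or agnostic learning, nor for estimating all quantiles at once.

Finally, $\Solve$ uses little beyond the order structure of the moves. It may help other LCAs which must agree on a long chain of dependent decisions, when only a few of those decisions are close calls.

\end{document}
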